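\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal eigenvalue pinching for the fundamental group under a positive Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a closed $n$-manifold with $\Ric\ge n-1$ is simply connected as soon as its first $n-2$ positive eigenvalues are close to the sharp bound $n$. No lower bound on the volume is assumed, and for every $n\geq4$ the index $n-2$ is optimal. The proof combines the Cheeger--Naber slicing theorem with a new inequality of Synge type for the length of loops, which excludes collapse along circles and tori.
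\end{abstract}

\section{Introduction}

This paper is about the topological side of the stability problem for the sharp spectral gap bound. Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$ with
\begin{equation}\label{ric}
\Ric\ge(n-1)g,
\end{equation}
and let $\lambda_1\le\lambda_2\le\cdots$ be the positive eigenvalues of $-\Delta$. Lichnerowicz's inequality gives $\lambda_1\ge n$, and by Obata's theorem equality holds only for the unit sphere. One would like to know, for each $k$, what the condition $\lambda_k\le n+\eps$ forces on $M$.

At one end of the range, Petersen \cite{Pet} proved that $M$ is close and diffeomorphic to $\Sp^n$ if $k=n+1$. Aubry \cite{Aub} lowered this to $k=n$, and asked how many eigenvalues are really needed to control the topology. At the other end, Anderson \cite{And} and Otsu \cite{Ots} showed that $k=1$ does not determine the topology when $n\ge4$. In dimension three it does, by a theorem of Shen and Zhu \cite{SZ} proved with minimal surfaces.

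For intermediate $k$ the available information is metric or analytic. Bertrand \cite{Ber} showed that $\lambda_k$ is close to $n$ exactly when $M$ contains a subset close to $\Sp^{k-1}$, and Ketterer \cite{Ket} described the limit spaces. Quantitative estimates on the first eigenfunction are due to Cavalletti, Mondino and Semola \cite{CMS} and to Fathi, Gentil and Serres \cite{FGS}; see also \cite{FV}. To our knowledge, for $n\ge4$ no index below $n$ was known to force even the triviality of $\pi_1(M)$. We determine the exact threshold.

\begin{thm}\label{main}
For every $n\ge3$ there is $\eps(n)>0$ such that every closed $n$-manifold with $\Ric\ge(n-1)g$ and $\lambda_{n-2}\le n+\eps(n)$ is simply connected.
\end{thm}

\begin{thm}\label{sharp}
For every $n\ge4$ there is a closed $n$-manifold with fundamental group $\Z/2$ that carries a sequence of metrics with $\Ric\ge(n-1)g$, volume bounded from below, and $\lambda_{n-3}\to n$.
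\end{thm}

Theorem \ref{main} makes no assumption on the volume or on orientability. Its case $n=3$, together with Hamilton's theorem, is the eigenvalue sphere theorem of Shen and Zhu. Our constant $\eps(n)$ is not effective. Combining Theorem \ref{main} with Bertrand's theorem, and with the homeomorphism classification of simply connected $4$-manifolds of positive scalar curvature (see \cite{SY}), gives the following.

\begin{cor}
There is $\eps'(n)>0$ such that a manifold satisfying \eqref{ric} is simply connected if it has a subset at Gromov--Hausdorff distance at most $\eps'(n)$ from $\Sp^{n-3}$. A closed $4$-manifold with $\Ric\ge3g$ and $\lambda_2\le4+\eps(4)$ is homeomorphic to $\Sp^4$, to a connected sum of copies of $\Sp^2\times\Sp^2$, or to a connected sum of copies of $\pm\mathbb{CP}^2$.
\end{cor}

The $n-2$ eigenfunctions define a map whose generic fibres are surfaces, and $\pi_1(M)$ acts freely on their lifts. We show that suitable fibres look too much like spheres to carry such an action. We use the slicing theorem of Cheeger and Naber \cite{CN}. The idea of controlling the topology of their slices, and of using that a slice bounds a $3$-manifold, is due to Bru\`e, Pigati and Semola \cite{BPS}, who work under a lower volume bound.

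The main difficulty is collapse. The fibres might be tiny tori, and positivity of the curvature is invisible at their scale. We exclude this by a second variation argument in the spirit of Synge. Ricci curvature forces the Laplacian of the logarithm of the length of a loop to be at most about $-(n-1)$, whereas the eigenfunctions force it to be about $-(n-2)$ on average. The error terms come from holonomy. They are absorbed by measuring length with a weight built from the function $|\nabla f|^2+f^2$, which we control with the $L^1$-estimates of \cite{FGS}. Conformal weights in second variation arguments are classical. Controlling small-scale geometry through the Hessians of splitting maps is an idea of Kapovitch and Wilking \cite{KW}.

Section \ref{prel} collects known results. Section \ref{flat} excludes flat fibres, Section \ref{slices} proves Theorem \ref{main}, and Section \ref{examples} proves Theorem \ref{sharp}.

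\section{Preliminaries on limit spaces}\label{prel}

We set $k=n-2$ and write $\mu$ for the normalized volume. Convergence means pointed measured Gromov--Hausdorff convergence, and we pass to subsequences freely. We use without comment the standard consequences of a lower Ricci bound: volume doubling, the Poincar\'e and maximal inequalities, and the gradient and heat kernel estimates. We also use the segment inequality \cite{CC96}: if $\Ric\geq0$ and $H\ge0$, then
\[
\fint_{B_r(x)}\fint_{B_r(x)}\Big(\int_{[z,z']}H\Big)\,dz\,dz'\le C(n)\,r\fint_{B_{2r}(x)}H .
\]

\subsection{Splitting in codimension two}\label{split}

Let $(N_i,x_i)$ be complete oriented $n$-manifolds with $\Ric\ge-o(1)$, and let $v_i$ be $\R^k$-valued maps with $v_i(x_i)=0$. Suppose that on each ball of fixed radius about $x_i$ the $v_i$ are uniformly Lipschitz, $\Delta v_i\to0$ uniformly, and the Gram matrices of the gradients tend to the identity in mean. Then $N_i$ subconverges to a product $\R^k\times Z$ and $v_i$ to the projection, where $Z$ is a point or an RCD$(0,2)$ space \cite{CC96,Gig}.

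An RCD$(\kappa,2)$ space is a one-dimensional manifold, possibly with boundary, or an Alexandrov surface of curvature at least $\kappa$ \cite{KL,BGHZ,LS}. If $Z$ is a surface, the convergence is noncollapsed, so $Z$ has no boundary \cite{CC97} and is orientable \cite{Hon,BBP}. Hence $Z$ is locally contractible and
\begin{equation}\label{list}
Z\text{ is simply connected, a flat cylinder, a circle, or a flat torus.}
\end{equation}
We call circles and flat two-dimensional tori \emph{flat fibres}.

\subsection{Model spaces}\label{models}

The join $\Sp^{k-1}*Y$ carries the metric $dr^2+\cos^2r\,g_{\Sp^{k-1}}+\sin^2r\,d_Y^2$, with $0\le r\le\pi/2$. Let $F=\cos r\cdot\theta$, where $\theta\in\Sp^{k-1}\subset\R^k$. Then $Y=\{F=0\}$ and $d(\cdot,Y)=\arcsin|F|$. The tangent cone at $y\in Y$ is $\R^k\times T_yY$, and $F$ blows up to the projection. The tangent cone at a point of $\{|F|=1\}$ is $\R^{n-3}\times C(Y)$.

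\begin{thm}[\cite{Ket}]\label{ket}
Suppose that an RCD$(n-1,n)$ space of unit mass has eigenfunctions $f_1,\dots,f_k$ of eigenvalue $n$, with $\int f_jf_l=\delta_{jl}/(n+1)$. Then it is a join $\Sp^{k-1}*Y$ with $F=(f_1,\dots,f_k)$. Here $Y$ is a point or an RCD$(1,2)$ space, hence a point, an interval or a surface.
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{BPS}}]\label{bps}
If $\R^{n-3}\times C(Y)$ is a noncollapsed limit of $n$-manifolds with a uniform lower Ricci bound, then $Y$ is homeomorphic to $\Sp^2$.
\end{thm}

\subsection{The slicing theorem}

A harmonic map $v:B_r(x)\to\R^k$ is \emph{$\epsilon$-splitting} if $|\nabla v^j|\le1+\epsilon$ and the averages of $|\langle\nabla v^j,\nabla v^l\rangle-\delta_{jl}|^2$ and $r^2|\nabla^2v^j|^2$ are less than $\epsilon^2$. The next result involves no volume assumption.

\begin{thm}[{\cite[Theorem 1.23]{CN}}]\label{cn}
For every $\epsilon>0$ there is $\delta(n,\epsilon)>0$ with the following property. Let $\Ric\ge-\delta$ and let $v:B_2(p)\to\R^{n-2}$ be $\delta$-splitting, with $v(p)=0$. Then for all $s\in B_1(0)$ outside a set of measure $\epsilon$, all $x\in v^{-1}(s)\cap B_1(p)$ and all $r\le1$, there is an invertible matrix $A_{x,r}$ such that $A_{x,r}v$ is $\epsilon$-splitting on $B_r(x)$.
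\end{thm}

\section{The case of flat fibres}\label{flat}

Let $M_i$ be closed oriented $n$-manifolds satisfying \eqref{ric}. Let $F=(f_1,\dots,f_k)$ consist of eigenfunctions on $M_i$ with eigenvalues in $[n,n+\eps_i]$ and $\int f_jf_l\,d\mu=\delta_{jl}/(n+1)$, where $0<\eps_i\to0$. We usually drop the index $i$. Constants never depend on it.

\begin{thm}\label{noflat}
There are sets $\mathcal T_i\subset M_i$ with $\mu(\mathcal T_i)\to1$ and the following property. If $p_i\in\mathcal T_i$, $F(p_i)\to0$ and $L_i\to0$, then no subsequence of $(M_i,d/L_i,p_i)$ converges to the product of $\R^k$ with a flat fibre.
\end{thm}

The proof is given in Section \ref{proofflat}. Its ingredients are estimates on the eigenfunctions, a differential inequality for the length of loops, and a cutoff function against which this inequality can be tested.

\subsection{Estimates on the eigenfunctions}

Put $E=\sum_j|\nabla^2f_j+f_jg|^2$.

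\begin{lem}\label{eig}
There is $C_0=C_0(n)$ such that $w=k(1+C_0\eps)-\sum_j(|\nabla f_j|^2+f_j^2)$ satisfies, with $C=C(n)$,
\begin{gather*}
\eps\le w\le C,\qquad|\langle\nabla f_j,\nabla f_l\rangle+f_jf_l-\delta_{jl}|\le Cw,\qquad|\nabla w|\le C\sqrt E,\\
\Delta w\le-2E+C\eps,\qquad\int(w+E)\,d\mu\le C\eps,\qquad\fint_{B_r(x)}w\le Cw(x).
\end{gather*}
\end{lem}

\begin{proof}
The $f_j$ and their gradients are bounded by $C(n)$. Let $f=\sum a_jf_j$ with $|a|=1$, and $h=|\nabla f|^2+f^2$. Since $\Delta f+nf$ is $O(\eps)$ in $C^1$, Bochner's formula gives
\[
\tfrac12\Delta h\ge|\nabla^2f+fg|^2-C\eps .
\]
As in \cite[Lemma 3.3]{FGS}, this implies $\|\Delta h\|_1\le C\eps$. The inequality $\|h-\int h\|_1\le C(n)\|\Delta h\|_1$ of \cite[Proposition 3.4]{FGS} then gives $\|h-1\|_1\le C\eps$. If $P_t$ is the heat semigroup, ultracontractivity yields $h\le P_1h+C\eps\le1+C\eps$.

So for $C_0$ large, the matrix $(1+C_0\eps)\delta_{jl}-\langle\nabla f_j,\nabla f_l\rangle-f_jf_l$ is at least $\eps I$, and its trace is $w$. This proves the first two claims. The third follows from $\nabla h=2(\nabla^2f+fg)(\nabla f)$. The fourth is the sum of the Bochner inequalities, and the fifth follows by integration. Finally, $P_{r^2}w\le w+C\eps r^2\le Cw$ for $r\le\pi$, and the heat kernel lower bound gives the last claim.
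\end{proof}

We define
\[
\mathcal T_i=\Big\{p:\ \sup_{r>0}\fint_{B_r(p)}(w+E)\le\sqrt\eps\Big\}.
\]
The maximal inequality gives $\mu(\mathcal T_i)\ge1-C\sqrt\eps$. From now on we assume that Theorem \ref{noflat} fails. Thus $(M_i,d/L,p_i)\to\R^k\times K$, with $K$ a flat fibre. We adjust $L=L_i$ so that $\diam K=1$, and let $\iota\le1$ be the injectivity radius of $K$.

Fix a metric for the pointed Gromov--Hausdorff topology, and let $\mathfrak d(x)$ be the distance from $(M_i,d/L,x)$ to $\R^k\times K$. It is continuous in $x$. Choose $\varrho>0$ so small that:
\begin{enumerate}
\item[(i)] if $\mathfrak d(x)\le\varrho$, there is a $10^{-3}\iota$-approximation $\pi_x$ from $(B_{100L}(x),d/L)$ to the ball of radius $100$ in $\R^k\times K$;
\item[(ii)] if $Z$ is RCD$(0,2)$ and $\R^k\times Z$ is within $\varrho$ of $\R^k\times K$, then $\diam Z\le2$.
\end{enumerate}
Condition (ii) can be met by compactness, because $\R^k\times Z\cong\R^k\times K$ implies $Z\cong K$. For a small $\tau>0$, to be fixed later, put
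\[
U=\{\mathfrak d<\varrho,\ w<\eps^{1/4},\ |F|<\tau\},
\]
and let $U'$ be the set defined by the corresponding weak inequalities.

Lemma \ref{eig} and Section \ref{split} have the following consequence. For any $x_i\in U'$, along a subsequence,
\begin{equation}\label{lim}
(M_i,d/L,x_i)\to\R^k\times Z,\qquad\frac{F-F(x_i)}L\to Q\circ\mathrm{pr}_{\R^k},
\end{equation}
where $\diam Z\le2$ and $Q$ is a constant matrix with $|Q-I|\le\tau^2$.

\subsection{A differential inequality for the length of loops}

Let $x\in U$, and consider a loop of length at most $10L$ passing near $x$. Cut it into arcs of length at most $\iota L/10$, and join the images under $\pi_x$ of consecutive endpoints by shortest geodesics. The free homotopy class of the resulting loop does not depend on the subdivision. We call the original loop \emph{essential} if this class is nontrivial.

This notion does not depend on $\pi_x$ or on $x$. Indeed, a trivial image contracts inside the ball of radius $20$, and a fine triangulation of the contraction can be transferred to any other approximation. Being essential is stable under small perturbations of the loop. Essential loops have length at least $\iota L$, and through each $x\in U$ there is one of length at most $3L$.

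Let $\phi=c_0\sqrt w$, with $c_0(n)>0$ chosen so that $\phi\le1/4$. Since $w\ge\eps$, Lemma \ref{eig} gives
\[
\Delta\phi\le-\frac{c_0^2E+|\nabla\phi|^2}{\phi}+C\sqrt\eps,
\]
and therefore
\begin{equation}\label{phi}
\Delta\phi+2|\nabla\phi|^2\le-c\,\frac{(\sqrt E+|\nabla\phi|)^2}\phi+C\sqrt\eps .
\end{equation}
For $x\in U$, let $\cL(x)$ be the minimum of $\int_\alpha e^\phi\,ds$ over essential loops $\alpha$ based at $x$. Then $\iota L\le\cL\le4L$. Define
\[
u=\log\frac{\cL}L-\frac12\log(1-|F|^2),\qquad|\nabla_hu|^2=\sum_j\langle\nabla u,\nabla f_j\rangle^2 .
\]
The function $u$ is bounded independently of $i$.

\begin{prop}\label{synge}
The function $u$ is locally semiconcave on $U$. There are $\tau_0(n)>0$ and $C_1(n)$ such that, for $\tau\le\tau_0$, any $\Lambda>0$ and all large $i$,
\begin{equation}\label{key}
\Delta u\le-\tfrac12+C_1|\nabla u|^2-\Lambda|\nabla_hu|^2\qquad\text{almost everywhere on }U.
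\end{equation}
\end{prop}

\begin{proof}
In this proof $c$ and $C$ depend only on $n$, and $o(1)$ is uniform on $U$. Let $\alpha:[0,\ell]\to M$ be a minimizing loop at $x$, parametrized by arclength. It is a geodesic of $e^{2\phi}g$, so $|\nabla_{\dot\alpha}\dot\alpha|\le|\nabla\phi|$. Put
\[
\sigma=\frac1\ell\int_\alpha\phi,\qquad J=\frac1\ell\int_\alpha(\sqrt E+|\nabla\phi|).
\]

\emph{Step 1: $\sigma=o(1)$.} Let $\ell_0$ be the length of a shortest essential loop at $x$. Cut that loop into a fixed number $N$ of short arcs, and move each endpoint at random in a ball of radius $\delta L$. Join consecutive new points by geodesics, and join the result to $x$. For small $\delta$ the new loop is essential. By Lemma \ref{eig}, $\fint_{B_{20L}(x)}\phi=o(1)$. The segment inequality therefore provides a choice of weighted length at most $\ell_0+CN\delta L+o(L)$. Since $\delta$ is arbitrary, $\cL(x)\le\ell_0+o(L)$. On the other hand $\cL(x)\ge\ell+\ell\sigma\ge\ell_0+\ell\sigma$, and $\ell\geq\iota L$.

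\emph{Step 2: second variation.} Let $P$ be parallel transport around $\alpha$. As $M$ is oriented, $P\in SO(T_xM)$. Hence there is a skew-symmetric $B$ with $e^B=P^{-1}$ and $|B|\le C|P-I|$. Let $(e_a)$ be an orthonormal basis of $T_xM$, and let $V_a(t)$ be the parallel transport of $e^{tB/\ell}e_a$ to $\alpha(t)$. The frame $(V_a)$ is orthonormal, $V_a(0)=V_a(\ell)=e_a$, and $\sum_a|V_a'|^2=|B|^2/\ell^2$.

The weighted length of the loop $t\mapsto\exp(\sum_a\xi_aV_a(t))$ is a smooth upper support function for $\cL$ at $x$. For fixed $i$ these functions have locally uniform $C^2$ bounds, so $\cL$ is locally semiconcave. The second derivative of the support function in the direction of $V=V_a$ is
\[
\int_\alpha e^\phi\Big(|V'|^2-\langle V',\dot\alpha\rangle^2-\mathrm{Rm}(V,\dot\alpha,\dot\alpha,V)+2(V\phi)\langle V',\dot\alpha\rangle+(V\phi)^2+\nabla^2\phi(V,V)\Big).
\]
From now on let $x$ be a point where $\cL$ is twice differentiable. Summing over $a$ gives
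\[
\Delta\cL\le\int_\alpha e^\phi\Big(\frac{2|B|^2}{\ell^2}-(n-1)+\Delta\phi+2|\nabla\phi|^2\Big).
\]
By \eqref{phi} and the Cauchy--Schwarz inequality,
\begin{equation}\label{second}
\Delta\log\cL\le-(n-1)+\frac{2|B|^2}{\ell^2}-\frac{cJ^2}\sigma+o(1).
\end{equation}

\emph{Step 3: holonomy.} We claim that
\begin{equation}\label{hol}
|B|\le C\ell\big(|\nabla\log\cL|+J+\tau\big).
\end{equation}
Let $b=\ell(J+\tau)$. Since $|B|\le C$, we may assume that $b$ is smaller than a given dimensional constant. Along $\alpha$ we have $|\nabla^2f_j|\le\sqrt E+C\tau$, so $|P\nabla f_j-\nabla f_j|\le Cb$ at $x$. The first variation formula reads $\nabla\cL=e^{\phi(x)}(\dot\alpha(\ell)-\dot\alpha(0))$. Hence
\[
|P\dot\alpha(0)-\dot\alpha(0)|\le|\nabla\cL|+b.
\]
By Rolle's theorem $(f_j\circ\alpha)'$ vanishes somewhere, so $|\langle\nabla f_j(x),\dot\alpha(0)\rangle|\le Cb$. As $w(x)$ and $\tau$ are small, the $n-1$ vectors $\nabla f_1,\dots,\nabla f_k,\dot\alpha(0)$ are almost orthonormal. So $P-I$ has norm at most $C(|\nabla\cL|+b)$ on a hyperplane. For $P\in SO(n)$, the norm of $P-I$ is attained on a whole two-plane, which meets this hyperplane. This proves \eqref{hol}.

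\emph{Step 4: horizontal derivatives.} Moving $\alpha$ by the flow of $\nabla f_j$ gives
\[
\langle\nabla\cL,\nabla f_j\rangle=\int_\alpha e^\phi\big(\nabla^2f_j(\dot\alpha,\dot\alpha)+\langle\nabla\phi,\nabla f_j\rangle\big),
\]
so $\langle\nabla\log\cL,\nabla f_j\rangle=-f_j(x)+O(J+L)$. For $q=-\frac12\log(1-|F|^2)$, Lemma \ref{eig} gives, on $U$,
\[
\langle\nabla q,\nabla f_j\rangle=f_j+o(1),\qquad|\nabla q|\le C\tau,\qquad\Delta q\le k+C\tau^2+o(1).
\]
Thus $|\nabla_hu|\le CJ+o(1)$. Since $(n-1)-k=1$, inequalities \eqref{second} and \eqref{hol} yield
\[
\Delta u\le-1+C\tau^2+C|\nabla u|^2-(c/\sigma-C)J^2+o(1).
\]
Choose $\tau_0$ with $C\tau_0^2\le1/4$. As $\sigma=o(1)$, this gives \eqref{key}.
\end{proof}

\subsection{Construction of a cutoff function}

We have no control on the shape of $U$, and a cutoff built from the distance to $\partial U$ could have large energy. Instead we use statistics of the fibres of $F$, which change slowly from one fibre to the next.

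\begin{prop}\label{cut}
If $\tau$ is small enough, then for large $i$ there are locally Lipschitz functions $\vartheta,\zeta:U\to[0,1]$ with the following properties. The product $\psi=\vartheta\zeta$ has compact support in $U$. Locally, $\zeta$ is a function of $F$; denote its gradient in the variable $F$ by $\partial\zeta$. Then
\[
\int_U|\nabla\vartheta|^2d\mu\to0,\qquad\int_U|\partial\zeta|^2d\mu\le C,\qquad\int_U\psi^2d\mu\ge c>0 .
\]
\end{prop}

\begin{proof}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Put $\vartheta=\chi(w/\eps^{1/4})$. Lemma \ref{eig} gives $\int|\nabla\vartheta|^2d\mu\le C\sqrt\eps$.

\emph{Step 1: statistics.} Let $m_K$ be the probability measure on $K$ obtained in the limit along $p_i$. Let $\mathcal K$ be the set of pointed RCD$(0,2)$ probability spaces $Z$ such that $\R^k\times Z$ is at distance exactly $\varrho$ from $\R^k\times K$. It is compact by (ii), and since $K$ is homogeneous none of its members is isometric to $K$.

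By Gromov's reconstruction theorem \cite[\S3$\frac12$.5]{Gro}, the continuous functionals
\[
\Phi_\Xi(Z)=\int_{Z^N}\Xi\big((d(z_a,z_b)^2)_{a,b}\big)\,dm_Z^{\otimes N},\qquad N\in\mathbb N,\quad\Xi\in C_c^\infty,
\]
separate compact metric probability spaces of full support. So there are finitely many $\Xi$ such that
\[
\Phi=\sum_\Xi\big(\Phi_\Xi-\Phi_\Xi(K)\big)^2\ge2\quad\text{on }\mathcal K.
\]

We transfer these functionals to $M_i$. Fix $a_0(n)>0$ such that the Gram matrix $G=(\langle\nabla f_j,\nabla f_l\rangle)$ is at least $I/2$ wherever $w\le a_0$ and $|F|\le1/2$. Let $\theta=\chi(w/a_0)$ and $\kappa_y=\chi(|F-y|/L)$. For $x\in U'$, let $\mu_x$ be the normalized restriction of $\theta\kappa_{F(x)}\mu$ to $B_{5L}(x)$. Set
\[
D(z,z')=\frac{d(z,z')^2-|F(z)-F(z')|^2}{L^2},\qquad\Phi_\Xi(x)=\int\Xi\big((D(z_a,z_b))_{a,b}\big)\,d\mu_x^{\otimes N},
\]
and $\Phi(x)=\sum_\Xi(\Phi_\Xi(x)-\Phi_\Xi(K))^2$.

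Along a sequence as in \eqref{lim}, we have $\theta\to1$ in measure, and $\mu_{x_i}$ converges to a product measure. Hence $\Phi(x_i)$ subconverges to $\Phi(Z)+O(\tau^2)$. We fix $\tau\le\tau_0$ so small that, for large $i$,
\begin{equation}\label{bdry}
\Phi\ge1\quad\text{on }U'\cap\{\mathfrak d=\varrho\}.
\end{equation}
It also follows from \eqref{lim} that, for large $i$ and $x\in U'$, every $z\in B_{6L}(x)$ with $|F(z)-F(x)|\le2L$ lies in $B_{4L}(x)$. So the restriction to $B_{5L}(x)$ is insensitive to small displacements of $x$. Therefore $\Phi$ is locally a smooth function of $y=F(x)$.

Put $\zeta=\chi(|F|/\tau)\chi(\Phi)$. By \eqref{bdry}, $\psi=\vartheta\zeta$ has compact support in $U$. We extend it by zero.

\emph{Step 2: the derivative.} Let $H=1+\sqrt E$. We claim that
\begin{equation}\label{dz}
|\partial\zeta|(x)\le C\fint_{B_{10L}(x)}H .
\end{equation}
On $B_{10L}(x)$ consider the vector field $X=\chi(w/2a_0)\sum_l(G^{-1})_{jl}\nabla f_l$. It satisfies $|X|\le C$ and $|\nabla X|\le CH$, and also $|\nabla\theta|\le CH$. On the support of $\theta$ we have $Xf_l=\delta_{jl}$, and hence $\partial_{y_j}\kappa_y=-X\kappa_y$.

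Let $\mathbf X$ be the field on $M^N$ that equals $X$ in every factor. Integration by parts over $B_{5L}(x)^N$ gives
\[
\partial_{y_j}\int\Xi\prod_a\theta(z_a)\kappa_y(z_a)=\int\operatorname{div}\Big(\Xi\prod_a\theta(z_a)\,\mathbf X\Big)\prod_a\kappa_y(z_a).
\]
Where $\prod_a\theta(z_a)\neq0$, the field $\mathbf X$ annihilates $F(z_a)-F(z_b)$. The first variation of distance then gives, almost everywhere on this set,
\[
|\mathbf XD(z_a,z_b)|\le\frac CL\int_{[z_a,z_b]}H .
\]
By the segment inequality, the derivative above is at most $C\mu(B_{10L}(x))^N\fint_{B_{10L}(x)}H$ in absolute value. The same computation applies to the normalizing factor $\int_{B_{5L}(x)}\theta\kappa_y\,d\mu$. That factor is at least $c\mu(B_{10L}(x))$, since $\theta\kappa_y=1$ on most of $B_{L/8}(x)$. This proves \eqref{dz}. By doubling and Fubini's theorem, $\int_U|\partial\zeta|^2\le C\int H^2\le C$.

\emph{Step 3: the mass.} Since $p_i\in\mathcal T_i$, we have $\vartheta=1$ on all but a fraction $o(1)$ of $B_L(p_i)$. On $B_L(p_i)\cap\{w<\eps^{1/4}\}$, the functions $\mathfrak d$, $|F|$ and $\Phi$ tend to zero uniformly. Thus $\fint_{B_L(p_i)}\psi\to1$. For $r\ge L$, \eqref{dz} and the definition of $\mathcal T_i$ give
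\[
\fint_{B_r(p_i)}|\nabla\psi|\le C\eps^{-1/4}\fint_{B_r(p_i)}\sqrt E+C\fint_{B_{11r}(p_i)}H\le C .
\]
Summing the Poincar\'e inequality over dyadic scales, we get $\fint_{B_\rho(p_i)}\psi\ge1-C\rho-o(1)$ for every fixed $\rho>0$. Choose $\rho$ with $C\rho\le1/4$. As $\mu(B_\rho(p_i))\ge c\rho^n$, the lower bound on $\int\psi^2$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{noflat}}\label{proofflat}

By semiconcavity, \eqref{key} holds in the sense of distributions. Test it against $\psi^2e^{-\beta u}$, with $\beta=C_1+1$:
\begin{align*}
\int\psi^2e^{-\beta u}\Big(\tfrac12+|\nabla u|^2+\Lambda|\nabla_hu|^2\Big)
&\le2\int\psi e^{-\beta u}\langle\nabla\psi,\nabla u\rangle\\
&\le2\int\psi e^{-\beta u}\big(|\nabla\vartheta||\nabla u|+|\partial\zeta||\nabla_hu|\big).
\end{align*}
Since $u$ is bounded, Young's inequality gives
\[
\int\psi^2d\mu\le C\int_U|\nabla\vartheta|^2d\mu+\frac C\Lambda\int_U|\partial\zeta|^2d\mu,
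\]
with $C$ independent of $\Lambda$. Let $i\to\infty$ and then $\Lambda\to\infty$. This contradicts Proposition \ref{cut}.\qed

\section{Topology of the slices and proof of the main theorem}\label{slices}

In Sections \ref{choice} and \ref{blow} we use the following setting. The $(N_i,p_i)$ are closed oriented $n$-manifolds with $\Ric\ge-o(1)$, converging to some product $\R^k\times T$. Finite groups $\Gamma_i$ act on them isometrically, with $\diam(\Gamma_ip_i)\to0$. Smooth invariant maps $F_i:N_i\to\R^k$ converge locally uniformly to the projection. Finally, $\mathcal T_i$ are sets whose relative measure in $B_1(p_i)$ tends to $1$.

\subsection{Choice of a slice}\label{choice}

\begin{lem}\label{slice}
There are smooth invariant maps $v_i:N_i\to\R^k$ with $\sup|v_i-F_i|\to0$, and numbers $\epsilon_i\to0$, such that the following holds after moving $p_i$ by $o(1)$. We have $p_i\in\mathcal T_i$, the value $s_i=v_i(p_i)$ is regular, and for every $x\in v_i^{-1}(s_i)\cap B_{1/2}(p_i)$ and $r\le1$, some $A_{x,r}v_i$ is $\epsilon_i$-splitting on $B_r(x)$.
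\end{lem}

\begin{proof}
By \cite{CC96} there are $o(1)$-splitting maps on $B_{10}(p_i)$ that differ from $F_i$ by $o(1)$. Averaging over $\Gamma_i$ changes them by harmonic functions that tend uniformly to zero on $B_9(p_i)$. By the gradient estimate and Bochner's formula, the averages are still $o(1)$-splitting on $B_2(p_i)$. Patch them to $F_i$ outside $B_8(p_i)$ with an invariant cutoff, and call the result $v_i$. By Theorem \ref{cn} and Sard's theorem, all values in $B_1(0)$ outside a set $\mathcal B_i$ of measure $o(1)$ have the required properties.

It remains to see that $v_i^{-1}(\mathcal B_i)$ has relative measure $o(1)$ in $B_{1/2}(p_i)$; a diagonal argument then provides the new base points. Let $G$ be the Gram matrix of $v_i$. Let $\theta$ be the product of a function of $G$, supported near $I$ and equal to $1$ closer to $I$, and a cutoff equal to $1$ on $B_{1/2}(p_i)$ and supported in $B_{3/4}(p_i)$. For every test function $\varphi$ on $\R^k$,
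\[
\Big|\fint_{B_1}\theta\,(\partial_j\varphi)(v_i)\Big|=\Big|\fint_{B_1}\varphi(v_i)\operatorname{div}\Big(\theta\sum_l(G^{-1})_{jl}\nabla v_i^l\Big)\Big|\le C\|\varphi\|_\infty .
\]
So the images under $v_i$ of the normalized measures $\theta\mu/\mu(B_1)$ have densities bounded in $BV$, with support in $B_1(0)$. These densities are uniformly integrable, so their integrals over $\mathcal B_i$ tend to zero. Since $\theta\to1$ in measure on $B_{1/2}(p_i)$, the claim follows.
\end{proof}

The \emph{slice} $\Sigma_i=v_i^{-1}(s_i)$ is a closed orientable invariant surface, possibly disconnected. All distances below are those of $N_i$.

\subsection{Blow-ups along the slice}\label{blow}

A \emph{blow-up} is a sequence $(x_i,r_i)$ with $x_i\in\Sigma_i$, $d(x_i,p_i)\to0$ and $r_i\to0$. Let $A_i=A_{x_i,R_ir_i}$, where $R_i\to\infty$ slowly. By Section \ref{split}, $(N_i,d/r_i,x_i)$ subconverges to some $\R^k\times Z$, and $A_i(v_i-s_i)/r_i$ to the projection. For fixed $t>0$ and $y_i\in\Sigma_i$ at distance $O(r_i)$ from $x_i$, the matrices $A_{y_i,tr_i}A_i^{-1}$ are asymptotically orthogonal. This is because $A_{y_i,tr_i}v_i$ and $A_iv_i$ are both $o(1)$-splitting on $B_{tr_i}(y_i)$.

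\begin{lem}\label{dense}
For every blow-up:
\begin{enumerate}
\item[(a)] $\Sigma_i$ converges to $\{0\}\times Z$;
\item[(b)] for large $i$, every point of $\Sigma_i\cap B_{r_i}(x_i)$ is joined to $x_i$ by a path in $\Sigma_i\cap B_{10r_i}(x_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a pair $(x,r)$ \emph{good} if it has the connectivity property in (b), and if every $z\in B_r(x)$ with $|A_{x,r}(v_i(z)-s_i)|\le r/10$ satisfies $d(z,\Sigma_i)\le r/4$. For fixed large $i$, all pairs with $x\in\Sigma_i\cap B_{1/2}(p_i)$ and $r$ small enough are good, since $s_i$ is a regular value.

Suppose that a blow-up has the following property:
\begin{quote}
$(*)$ for all $t\in(0,1/2]$ and all $y_i\in\Sigma_i$ at distance $O(r_i)$ from $x_i$, the pair $(y_i,tr_i)$ is good for large $i$.
\end{quote}
Let $S\subset\{0\}\times Z$ be a subsequential limit of $\Sigma_i$. Assume $S\ne\{0\}\times Z$. Since $Z$ is geodesic, there are $z\in\{0\}\times Z$ and $y\in S$ with $0<t=d(z,y)=d(z,S)\le1/4$. Applying $(*)$ at scale $2tr_i$, at points converging to $y$, gives $d(z,S)\le t/2$. This is absurd, so (a) holds.

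Moreover $(x_i,r_i)$ is then good for large $i$. The distance condition follows from (a). For connectivity, (a) allows us to link $x_i$ to any point of $\Sigma_i\cap B_{r_i}(x_i)$ by three steps in $\Sigma_i$, each shorter than $r_i/2$, and $(*)$ applies to each step.

It now suffices to show that every blow-up is good for large $i$, since every blow-up then satisfies $(*)$. Suppose that the pairs $(x_i,r_i)$ are bad. Starting from $(x,r)=(x_i,r_i)$, replace $(x,r)$ by a bad pair $(x',r')$ with $r'\le r/2$ and $d(x,x')\le r/\sqrt{r_i}$, as long as one exists. The centre moves by at most $2\sqrt{r_i}$ in total, and the process stops. The final pairs form a bad blow-up satisfying $(*)$, which is impossible.
\end{proof}

Two loops in $\Sigma_i$ are \emph{dual} if their intersection number modulo $2$ is $1$. A compact orientable surface without dual loops has genus zero.

\begin{lem}\label{genus}
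If there are dual loops in $\Sigma_i\cap B_{o(1)}(p_i)$, then for some blow-up $Z$ is a flat fibre.
\end{lem}

\begin{proof}
For a loop $\alpha$, let $r(\alpha)$ be the infimum of the diameters of the loops dual to it. Start with one of the given loops. As long as $r(\alpha)<\frac12\diam\alpha$, replace $\alpha$ by a dual loop of diameter less than $\frac12\diam\alpha$. Dual loops meet, and for fixed $i$ very small loops are contractible in $\Sigma_i$. So the process stops at a loop $\alpha\subset B_{o(1)}(p_i)$ with $0<r_i:=r(\alpha)\to0$ and $\diam\alpha\le2r_i$. Blow up at a point of $\alpha$ at scale $r_i$.

Fix $R\ge10$ and let $i$ be large. By Lemma \ref{dense}, each closed chain in $B_R\subset Z$ with steps at most $10^{-3}$ can be traced by a loop in $\Sigma_i$. To do so, approximate its vertices and join consecutive ones by paths of diameter at most $r_i/20$. Let $I$ be the intersection number of this loop with $\alpha$.

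Loops of diameter less than $r_i$ are not dual to $\alpha$. Hence $I$ does not depend on the choices made, and does not change when a vertex is inserted or deleted. So $I$ is an invariant of free homotopy classes of loops in $B_R$. It vanishes on constant loops and on loops disjoint from $B_3$. It equals $1$ on some loop in $B_4$, obtained from a loop dual to $\alpha$ of diameter at most $3r_i/2$.

Suppose that $Z$ is simply connected or a flat cylinder. Then for $R$ large, every loop in $B_4$ is homotopic in $B_R$ to a constant loop or to a loop disjoint from $B_3$. This is a contradiction, and \eqref{list} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that $M_i$ satisfy \eqref{ric} and $\lambda_k(M_i)\to n$, but are not simply connected. The universal covers $\widetilde M_i$ are closed and orientable. Choose a deck transformation $\gamma_i$ of prime order $q_i$, and let $\Gamma_i=\langle\gamma_i\rangle$. We may assume that $q_i$ is constant or tends to infinity.

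The first $k$ eigenfunctions of $M_i$ lift to an invariant map $F_i$ on $\widetilde M_i$, to which Section \ref{flat} applies. Pass to an equivariant limit $(\widetilde M_i,\Gamma_i)\to(X,G)$. The maps $F_i$ converge uniformly to $G$-invariant eigenfunctions of eigenvalue $n$ \cite{GMS}. By Theorem \ref{ket}, $X=\Sp^{k-1}*Y$, and $G$ acts through the factor $Y$.

\medskip\emph{Step 1: a fixed point in the limit.} We show that $G$ fixes a point $y\in Y$ for which one of the following holds:
\begin{enumerate}
\item[(A)] $T_yY$ is a half-line or a two-dimensional cone over a circle;
\item[(B)] $Y$ is an interval with midpoint $y$, $q_i=2$, and $\gamma_i$ converges to the reflection;
\item[(C)] $Y=\{y\}$.
\end{enumerate}
If $q_i=q$, then $G$ is trivial or cyclic of order $q$. If $q_i\to\infty$, then $G$ is compact, abelian and divisible. It is therefore connected, and has a topological generator. So if $Y$ is an interval, either $G$ fixes its endpoints and (A) holds, or (B) holds.

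Let $Y$ be a surface. The convergence is then noncollapsed, and Theorem \ref{bps}, applied to a tangent cone, shows that $Y$ is a sphere. If $q_i\to\infty$, a topological generator of $G$ has a fixed point by the Lefschetz theorem. If $q_i=q$ and $G$ has no fixed point, then $G$ acts freely on $Y$. The manifolds $\widetilde M_i/\Gamma_i$ converge without collapsing to $\Sp^{k-1}*(Y/G)$. By Theorem \ref{bps}, $Y/G$ is also a sphere, which is impossible for a free action. So (A) holds.

\medskip\emph{Step 2: the slice.} Take $p_i\to y$. Let $t_i\to0$ so slowly that all the errors in the convergence of the spaces, groups, base points and eigenfunctions are $o(t_i)$. Then $N_i=(\widetilde M_i,t_i^{-2}g)$ converges to $\R^k\times T$, with $T=T_yY$. Apply Lemma \ref{slice} to the maps $F_i/t_i$ and the sets $\mathcal T_i$ of Theorem \ref{noflat}. On $\Sigma_i$ we have $|F_i|=o(t_i)$. So in the metric of $\widetilde M_i$, the slice lies within $o(t_i)$ of $Y$.

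The group $\Gamma_i$ acts freely on $\Sigma_i$, and $v_i$ descends to the closed manifold $N_i/\Gamma_i$. The preimage of a generic ray from $s_i$ is a compact $3$-manifold with boundary $\Sigma_i/\Gamma_i$. Hence $\Sigma_i/\Gamma_i$ has even Euler characteristic, and
\begin{equation}\label{parity}
\chi(\Sigma_i)\in2q_i\Z .
\end{equation}

\medskip\emph{Step 3: case (C).} Here $\Sigma_i\subset B_{o(1)}(p_i)$, and $\Sigma_i$ is connected by Lemma \ref{dense}(b). By \eqref{parity} it is not a sphere, so it contains dual loops. Lemma \ref{genus} gives a blow-up $(x_i,r_i)$ for which $Z$ is a flat fibre. Since $Z$ is compact and $\Sigma_i$ is connected, $\diam\Sigma_i=O(r_i)$. We may therefore take $x_i=p_i\in\mathcal T_i$. This contradicts Theorem \ref{noflat} with $L_i=t_ir_i$.

\medskip\emph{Step 4: cases (A) and (B).} If $\rho_i\to0$ slowly enough, the blow-up $(p_i,\rho_i)$ has $Z=T$, based at its vertex. The space $T$ is noncompact. By Lemma \ref{dense}, the component of $\Sigma_i$ through any point at distance $o(\rho_i)$ from $p_i$ then has diameter at least $\rho_i/2$. Since $\rho_i$ may tend to zero as slowly as we like, no blow-up has compact $Z$. By Lemma \ref{genus}, there are no dual loops in $\Sigma_i\cap B_{o(1)}(p_i)$.

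Fix such a sequence $\rho_i$, with $\diam(\Gamma_ip_i)=o(\rho_i)$. Let $b$ be a smooth invariant function on $\Sigma_i$ that differs from $d(\cdot,p_i)/\rho_i$ by $o(1)$, and let $t\in(0.9,1.1)$ be a regular value of $b$. Let $P$ be the component of $\{b\le t\}$ containing $p_i$. It is a compact connected surface of genus zero. By Lemma \ref{dense}(b) it contains $\Sigma_i\cap B_{\rho_i/20}(p_i)$, so it is invariant.

In case (A), the set $\{2\le d\le3\}\subset T$ is connected, where $d$ is the distance to the vertex. By Lemma \ref{dense}, any two points of $\{2\le b\le3\}$ are joined by a path in $\{1.5\le b\le4\}$. So they all lie in one component $O$ of $\Sigma_i\setminus P$, and $O$ is invariant. Let $D$ be the complement of $O$ in the component of $\Sigma_i$ through $p_i$. It is a compact connected invariant surface with nonempty boundary. It lies in $\{b<2\}$, so it has genus zero.

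If $D$ had two boundary circles, we could join them both through $D$ and through $O\cap\{b\le4\}$. This would produce a loop in $\{b\le4\}$ dual to one of the circles. So $D$ is a disc, and $\gamma_i$ has a fixed point by Brouwer's theorem. This is impossible for a deck transformation.

In case (B), choose $z_i\in\widetilde M_i$ converging to an endpoint of $Y$, with error $o(t_i)$, and put $a=d(\cdot,z_i)-d(\cdot,\gamma_iz_i)$. Then $a\circ\gamma_i=-a$. Before rescaling, $|a|$ converges on $Y$ to $2d(\cdot,y)$. So in $N_i$, the zeros of $a$ on $\Sigma_i$ lie in $B_{o(1)}(p_i)$. If $\rho_i\to0$ slowly enough, they lie in the interior of $P$.

The closure of $\Sigma_i\setminus P$ is therefore a disjoint union $P'\sqcup\gamma_iP'$, where $a>0$ on $P'$. Let $m$ be the number of boundary circles of $P'$. Since $P'$ is orientable, $\chi(P')\equiv m\pmod2$. Since $P$ has $2m$ boundary circles, $\chi(P)=2-2m$. Thus
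\[
\chi(\Sigma_i)=2-2m+2\chi(P')\equiv2\pmod4,
\]
contradicting \eqref{parity}. All cases are impossible, and the theorem is proved.\qed

\section{Optimality of the index}\label{examples}

We now prove Theorem \ref{sharp}. As in Anderson's examples \cite{And}, we fill in the singular set of a model space with a disc bundle. We use Perelman's gluing lemma \cite{Per}, and recall its proof because we need a general lower bound.

\begin{lem}\label{glue}
Glue two compact manifolds with $\Ric>\kappa$ along an isometry of their boundaries. If the sum of the outward second fundamental forms is positive definite, the metric can be smoothed in an arbitrarily small neighbourhood of the seam, keeping $\Ric>\kappa$.
\end{lem}

\begin{proof}
Near the seam the metric is $dt^2+g_t$, where $\partial_tg_t$ has a negative definite jump at $t=0$. Convolve in $t$ with a rescaled bump $\eta_\delta$ that is positive exactly on $(-\delta,\delta)$, and return to the original metric with a fixed cutoff. For $|t|\ge\delta$ the curvature changes by $o(1)$ as $\delta\to0$.

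The Ricci tensor is affine in $\partial_t^2g_t$, so for $|t|<\delta$ it equals $\eta_\delta(t)S+\mathcal R(\theta)+o(1)$. Here $S$ is positive definite, $\theta=\int_{-\infty}^t\eta_\delta$, and $\mathcal R$ is continuous, with $\mathcal R(0)$ and $\mathcal R(1)$ the Ricci tensors of the two sides. For small $\delta$, either $\theta$ is close to $0$ or $1$, or $\eta_\delta(t)$ is large. In both cases $\Ric>\kappa$.
\end{proof}

\subsection{A four-dimensional filling}

Let $\sigma_1,\sigma_2,\sigma_3$ be a left-invariant orthonormal coframe on the unit quaternions, with $\sigma_3$ dual to the fibres $x\mapsto xe^{it}$. On $(0,r_0]\times\Sp^3/\{\pm1\}$ consider
\[
dr^2+A^2\sigma_3^2+B^2(\sigma_1^2+\sigma_2^2),\qquad A=2\sin r,\quad B=2\cosh(r/2).
\]
This metric extends smoothly to a disc bundle over $\Sp^2$. Its Ricci eigenvalues are
\[
-\frac{A''}A-\frac{2B''}B,\qquad-\frac{A''}A-\frac{2A'B'}{AB}+\frac{2A^2}{B^4},\qquad-\frac{B''}B-\frac{A'B'}{AB}+\frac{4-B'^2}{B^2}-\frac{2A^2}{B^4},
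\]
and they all tend to $1/2$ as $r\to0$. So for small $r_0$ the Ricci curvature is positive and the boundary is strictly convex. The boundary metric has positive Ricci curvature because $A<B$.

Right multiplication by the quaternion $j$ is a free isometric involution. The quotient $(W,g_W)$ is a disc bundle over $\mathbb{RP}^2$. Let $(Z,h)$ be its boundary, and let $\xi$ solve $\Delta\xi=-4$ on $W$ with $\xi=0$ on $Z$. After scaling $W$ down and redefining $\xi$ accordingly, we may assume that
\[
\Ric_h\ge2h,\qquad\mathrm{I\!I}>h,\qquad|\nabla\xi|<1\ \text{ on }Z .
\]

\subsection{Proof of Theorem \ref{sharp}}

Let $m=n-3\ge1$. The join $\Sp^{m-1}*Z$ is smooth where $r>0$, and satisfies \eqref{ric} there. Its subset $X_\rho=\{r\ge\rho\}$ is diffeomorphic to $Z\times D^m$. With $t=\sin\rho$, equip $W\times\Sp^{m-1}$ with the metric
\[
t^2g_W+(\cos\rho+t^2\xi)^2g_{\Sp^{m-1}} .
\]
By the warped product formulas, its Ricci curvature is at least $ct^{-2}-C$ along $W$. When $m\ge2$, it equals $4+(m-2)+O(t^2)=n-1+O(t^2)$ along the sphere.

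The boundary of this piece is isometric to that of $X_\rho$. Its principal curvatures exceed $1/t>\cot\rho$ along $Z$, and equal $t\,\partial_\nu\xi/\cos\rho>-\tan\rho$ along the sphere. The outward principal curvatures of $\partial X_\rho$ are $-\cot\rho$ and $\tan\rho$ respectively. So Lemma \ref{glue} applies, and gives metrics on
\[
M=(W\times\Sp^{m-1})\cup(Z\times D^m)=\partial(W\times D^m)
\]
that agree with the join on $X_{2\rho}$ and have $\Ric\ge n-1-o(1)$ as $\rho\to0$. Their volumes are bounded from below. The manifold $M$ is an $\Sp^{n-2}$-bundle over $\mathbb{RP}^2$, so $\pi_1(M)=\Z/2$.

On the join, the constant function and the $m$ components of $\cos r\cdot\theta$ are orthogonal eigenfunctions, with eigenvalues $0$ and $n$. Cut them off between $r=2\rho$ and $r=4\rho$. That region has volume $O(\rho^4)$, so their $L^2$ and energy inner products change by $O(\rho^2)$. The min-max principle gives $\lambda_m(M)\le n+o(1)$. Rescaling by a factor tending to $1$ restores \eqref{ric} and completes the proof.\qed

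\end{document}
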